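\documentclass{amsart}
\usepackage{amssymb}

\def\oo{\otimes}
\def\cdh{\mathrm{cdh}}
\def\inv{\mathrm{inv}}
\def\rel{\mathrm{rel}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\uO}{\underline{\Omega}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
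\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title{Gaps in Bass' $NK$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bass asked if $K_n(R)=K_n(R[t])$ forces $K_n(R)=K_n(R[t_1,t_2])$.
We show that commutative counterexamples exist in every degree $n$.

Counterexamples of finite type exist over every field $F$, of any
characteristic, for which $\Omega^1_F$ is finite-dimensional. They can be
made invariant under any prescribed number of variables, and in
characteristic zero they exist for each $n\le1$. Conversely, the answer is
affirmative over $F$ when $\Omega^1_F$ is infinite-dimensional, provided that
in positive characteristic its dimension is uncountable.
\end{abstract}
\maketitle

Question (VI)$_n$ on Bass' 1972 list of problems \cite{Bass} asks:
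\begin{center}
If $K_n(R)=K_n(R[t])$, must $K_n(R)=K_n(R[t_1,t_2])$?
\end{center}
It is a question about the groups $NK_q(R)=K_q(R[t])/K_q(R)$, because
\begin{equation}\label{criterion}
K_n(R)=K_n(R[t_1,\dots,t_s])\iff NK_q(R)=0\ \text{ for }\ n-s<q\le n.
\end{equation}
Corti\~nas, Haesemeyer, Walker and Weibel proved this for commutative
$\Q$-algebras \cite[Theorem 0.1]{NK}. It holds for all rings by the work of
Davis \cite{Davis} and Haesemeyer--Weibel \cite{HW}.
Let us say that $R$ has a \emph{gap of length $s$ at $n$} if $NK_q(R)=0$ for
$n-s<q\le n$ while $NK_{n-s}(R)\ne0$. By \eqref{criterion}, this means that
\[
K_n(R)=K_n(R[t_1,\dots,t_s])\ne K_n(R[t_1,\dots,t_{s+1}]).
\]
A counterexample to (VI)$_n$ is a ring with a gap of length one at $n$.

Theorem 0.2 of \cite{NK} answers Bass' question at two extremes. The answer
is affirmative for commutative algebras essentially of finite type over a
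field of infinite transcendence degree over $\Q$. It is negative for $n=0$
over fields algebraic over $\Q$, by a surface singularity studied in
\cite{Neg}. Shen \cite[\S6]{Shen} has since used Du Bois invariants to find
more examples of both kinds in characteristic zero. We know of no earlier
counterexample of finite type over a field of positive transcendence degree or
of positive characteristic, and of no earlier affine example with long gaps.

Our main theorem treats the fields between these extremes, and fields of
positive characteristic. The invariant that matters is the dimension of
$\Omega^1_F=\Omega^1_{F/\Z}$. This is the transcendence degree in
characteristic zero, and the cardinality of a $p$-basis in characteristic $p$.

\begin{thm}\label{main}
Let $F$ be a field with $\dim_F\Omega^1_F<\infty$, and let $s\ge1$.
Suppose that either
\begin{enumerate}
\item[a)] $F$ has characteristic zero and $n\le1$, or
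\item[b)] $F$ has positive characteristic and $n\le-6$.
\end{enumerate}
Then there is a reduced commutative $F$-algebra $R$ of finite type with
\[
K_n(R)=K_n(R[t_1,\dots,t_s])\ne K_n(R[t_1,\dots,t_{s+1}]).
\]
\end{thm}

\begin{ex}\label{ex:surface}
For $F=\Q$ and $n=s=1$ our ring is the complete intersection
\[
R=\Q[a,b,c,d]/\bigl(ad-bc,\ ad(a-b-c+d)\bigr),
\]
the cone over six lines on a quadric surface. It has
$K_1(R)=K_1(R[t])\ne K_1(R[t_1,t_2])$.
\end{ex}

Part (b) applies to every perfect field, so in characteristic $p$ infinite
transcendence degree does not give an affirmative answer. The following
condition does.

\begin{thm}\label{positive}
Let $F$ be a field which is either separable algebraic over a purely
transcendental extension, of infinite transcendence degree, of some field, or
of characteristic $p$ with an uncountable $p$-basis. Let $R$ be a finitely
presented associative $F$-algebra. If $NK_n(R)=0$, then
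$K_n(R)=K_n(R[t_1,\dots,t_s])$ for all $s$.
\end{thm}

The two theorems combine to give:

\begin{cor}\label{dichotomy}
Let $F$ be a field. If it has positive characteristic, assume that
$\dim_F\Omega^1_F\ne\aleph_0$. Then Bass' question has an affirmative answer
for all $n$ and all commutative $F$-algebras of finite type if and only if
$\Omega^1_F$ is infinite-dimensional.
\end{cor}

If no finiteness is required of $R$, we can reach every degree.

\begin{thm}\label{alldegrees}
For every integer $n$ there is a commutative ring $R$ with
$K_n(R)=K_n(R[t])$ but $K_n(R)\ne K_n(R[t_1,t_2])$.
\end{thm}

Some cases remain undecided. Our examples for $n\ge2$ are not noetherian, and
the finite type problem for $n=2$ runs into Berger's conjecture
(Remark \ref{Berger}). The bound $-6$ comes from connectivity estimates, and
we do not claim that it is sharp. Finally, a field with a countably infinite
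$p$-basis is covered only if it is of the first kind in
Theorem \ref{positive}.

The paper is arranged as follows. Section \ref{sec:zero} proves
Theorem \ref{main}(a), by applying the formulas of \cite{NK} to the cone over
the boundary of a product of thrice-punctured lines.
Section \ref{sec:weight} contains a lemma on topological cyclic homology,
which Section \ref{sec:high} uses to prove Theorem \ref{alldegrees}.
In characteristic $p$, multiplication by B\"okstedt's class $\sigma$ tends to
fill in any gap. Section \ref{sec:torsion} uses the failure of a group action
to lift modulo $p^2$ to construct a module that is $\sigma$-torsion.
Section \ref{sec:charp} realizes this module by an affine cone, which proves
Theorem \ref{main}(b). Theorem \ref{positive} is proved in
Section \ref{sec:large}.

\subsection*{Notation}
Rings are commutative, except in Section \ref{sec:large}, and $K$ is
nonconnective $K$-theory. Differentials are absolute, and $\Omega^j=0$ for
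$j<0$. For a line bundle $L$ on $Z$ we put
$\bV_Z(L)=\Spec_Z\bigoplus_{t\ge0}L^t$, and call $t$ the \emph{weight}.
We write $D=\{0,1,\infty\}\subset\bP^1$. The suspension of a spectrum $X$ is
$X[1]$, and $X$ is \emph{$c$-connective} if $\pi_iX=0$ for $i<c$.
The circle group is $\bT$. Limits, fibers and tensor products of spectra and
complexes are derived.

\section{Cones in characteristic zero}\label{sec:zero}

By \cite[Theorem 0.4]{NK}, a $\Q$-algebra $R$ has
$NK_n(R)\cong TK_n(R)\oo t\Q[t]$, and if $R$ is reduced and $n\le1$ then
\begin{equation}\label{TK}
TK_n(R)\cong\coker\bigl(\Omega^n_R\to H^0_\cdh(R,\Omega^n)\bigr)\ \oplus\
\bigoplus\nolimits_{q\ge1}H^q_\cdh(R,\Omega^{n+q}).
\end{equation}
For any field $F$ of characteristic zero,
\cite[Propositions 4.1 and 6.4]{NK} give
\begin{equation}\label{basechange}
TK_n(R\oo F)\cong\bigoplus\nolimits_{j\ge0}TK_{n-j}(R)\oo\Omega^j_F.
\end{equation}

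Fix $m\ge2$. Let $P=(\bP^1_\Q)^m$, with coordinates $(x_i:y_i)$, and let
$L=\cO(1,\dots,1)$. Let $Y\subset P$ be the divisor of
$f=\prod_ix_iy_i(x_i-y_i)$, and put
\[
S=\bigoplus\nolimits_{t\ge0}H^0(P,L^t),\qquad R_m=S/fS.
\]
The ring $R_m$ has dimension $m$. It is reduced, because it embeds in
$\bigoplus H^0(Y,L^t)$. The ring of Example \ref{ex:surface} is $R_2$.

For $I\subseteq\{1,\dots,m\}$ let $P_I\subseteq P$ be the smooth subscheme on
which the coordinates indexed by $I$ lie in $D$. Let $\uO^j$ be the
\v Cech complex
\[
\bigoplus\nolimits_{|I|=1}\Omega^j_{P_I}\to
\bigoplus\nolimits_{|I|=2}\Omega^j_{P_I}\to\cdots,
\]
starting in degree zero.

\begin{lem}\label{lem:Bott}
Let $t\ge1$. The map $H^0(P,\Omega^j\oo L^t)\to\bH^0(\uO^j\oo L^t)$ is onto.
For $q\ge1$ we have $\bH^q(\uO^j\oo L^t)=0$, except that
$\bH^{m-1}(\uO^0\oo L)\cong\Q$.
\end{lem}

\begin{proof}
The sum over $j$ of the augmented complexes $\Omega^j_P\to\uO^j$ is the
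external product of $m$ copies of the surjection
$\cO_{\bP^1}\oplus\Omega^1_{\bP^1}\to\cO_D$. Hence
$\uO^j\simeq\Omega^j_P/\cJ^j$, where $\cJ^j$ is a sum of external products of
$j$ copies of $\Omega^1_{\bP^1}$ and $m-j$ copies of $\cO(-D)$.

After twisting by $L^t$ these factors have degrees $t-2$ and $t-3$.
If $t\ge2$, none of them has an $H^1$. If $t=1$, the first is acyclic and the
second has only a one-dimensional $H^1$. So the only higher cohomology of the
sheaves $\cJ^j\oo L^t$ is $H^m(\cJ^0\oo L)\cong\Q$. The sheaves
$\Omega^j_P\oo L^t$ have no higher cohomology. Since $m\ge2$, the long exact
sequence gives both assertions.
\end{proof}

The next lemma is a case of the known description of the $cdh$ cohomology of
a cone; compare \cite{Cones} and \cite{PS}.

\begin{lem}\label{lem:cone}
We have
\[
H^q_\cdh(R_m,\Omega^j)\cong H^q_\cdh(\Q,\Omega^j)\ \oplus\
\bigoplus\nolimits_{t\ge1}
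\bigl(\bH^q(\uO^j\oo L^t)\oplus\bH^q(\uO^{j-1}\oo L^t)\bigr),
\]
where the last summand is embedded by the de Rham differential.
\end{lem}

\begin{proof}
Let $Z$ be a smooth scheme with a line bundle $L$. Contraction $\iota$ with
the Euler vector field on $\bV_Z(L)$ gives exact sequences
\[
0\to\Omega^j_Z\oo L^t\to(\Omega^j_{\bV_Z(L)})_t
\xrightarrow{\ \iota\ }\Omega^{j-1}_Z\oo L^t\to0\qquad(t\ge1).
\]
They are split by $d/t$, naturally in $(Z,L)$. The weight zero part of
$\Omega^j_{\bV_Z(L)}$ is $\Omega^j_Z$.

The map $\bV_Y(L)\to\Spec R_m$ is proper. It contracts the zero section $Y$
to the vertex, and is an isomorphism elsewhere. Apply $cdh$ descent to this
abstract blow-up, and then to the closed covers of $Y$ and $\bV_Y(L)$ given by
the $P_{\{i\}}$. On the smooth schemes that result, the $cdh$ cohomology of
$\Omega^j$ is its Zariski cohomology \cite[2.5]{CHW}. The weight zero part
cancels against the cohomology of $Y$, and the formula follows.
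\end{proof}

\begin{thm}\label{thm:zero}
For every field $F$ of characteristic zero and every $n\le1$,
\[
NK_n(R_m\oo F)\cong
\bigl(\Omega_F^{n+m-1}\oplus\Omega_F^{n+m-2}\bigr)\oo t\Q[t].
\]
\end{thm}

\begin{proof}
By \eqref{basechange} we may take $F=\Q$. By Lemmas \ref{lem:Bott} and
\ref{lem:cone}, the only nonzero groups $H^q_\cdh(R_m,\Omega^j)$ with $q\ge1$
are those with $q=m-1$ and $j=0,1$, and each of these is $\Q$.
In \eqref{TK} they occur for $n=1-m$ and $n=2-m$.

It remains to see that the cokernel in \eqref{TK} vanishes for $n=0,1$.
The same lemmas show that $H^0_\cdh(R_m,\cO)$ is a quotient of $S$. They also
show that $H^0_\cdh(R_m,\Omega^1)$ is spanned by the images of $dS$ and of
the spaces $H^0(P,\Omega^1\oo L^t)$. The latter are zero for $t=1$.
For $t\ge2$ they are spanned by forms $hgg'(x_i\,dy_i-y_i\,dx_i)$, where
$h\in S_{t-2}$, and $g,g'$ are monomials of degree one in each pair of
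variables other than the $i$th. Now
\[
gg'(x_i\,dy_i-y_i\,dx_i)=(gx_i)\,d(g'y_i)-(gy_i)\,d(g'x_i),
\]
and the four factors in parentheses on the right lie in $S_1$. So all these
forms come from $\Omega^1_S$, and hence from $\Omega^1_{R_m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $r=\dim_F\Omega^1_F$. For $q\le1$, Theorem \ref{thm:zero} says that
$NK_q(R_m\oo F)\ne0$ exactly when $1-m\le q\le2-m+r$. Take $m=r+s+2-n$, which
is at least $2$. Then $R_m\oo F$ has a gap of length $s$ at $n$.
\end{proof}

\begin{rem}
A $d$-dimensional algebra of finite type has $NK_q=0$ for $q\le-d$
\cite[Corollary 5.2]{NK}, so a gap of length $s$ at $n\le1$ requires
$d\ge s+1-n$. Over a number field, our examples exceed this bound by one.
\end{rem}

\section{The weight one part of $NTC$}\label{sec:weight}

We use cyclotomic spectra in the sense of \cite{NS}. If $M$ is an $A$-module,
we put $THH(A;M)=THH(A)\oo_AM$.

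Let $S$ be a graded ring with $S_0=A$ and $S_1=M$. Then
$THH(S)=THH(A)\oplus\Theta$, where $\Theta=\bigoplus_{t\ge1}\Theta_t$ is a
graded cyclotomic spectrum: the Frobenius at $p$ multiplies weights by $p$
\cite[Appendix A]{AMMN}. We need the following two standard descriptions of
the weight pieces, which are natural in $(A,M)$; see \cite{LM} and
\cite[\S4]{Raskin}. If $M$ is invertible and $S=\Sym_AM$, so that $S$ is the
tensor algebra of $M$, then
\begin{equation}\label{tensor}
\Theta_t\simeq\bT_+\oo_{C_t}THH(A;M^{\oo t}).
\end{equation}
If $S$ is the split square-zero extension $A\ltimes M$, then
\begin{equation}\label{squarezero}
\Theta_t\simeq\bT_+\oo_{C_t}THH\bigl(A;(M[1])^{\oo t}\bigr)[-1].
\end{equation}
The tensor powers are derived and taken over $A$. In both cases
$\Theta_1\simeq\bT_+\oo THH(A;M)$. The spectrum underlying $\bT_+\oo_{C_t}X$
is the cofiber of $1-\gamma$ on $X$, where $\gamma$ generates $C_t$, so it is
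at least as connective as $X$.

Write $THH(\mathbb S[u])=\mathbb S\oplus\Lambda$, so that
$\Lambda=\bigoplus_{i\ge1}\Sigma^\infty(\bT/C_i)_+$. For any ring or scheme
$X$ we then have $NTC(X)=TC(THH(X)\oo\Lambda)$.

\begin{lem}\label{lem:weightone}
Let $\Theta$ be a bounded below cyclotomic spectrum whose homotopy groups are
killed by a fixed power of $p$.
\begin{enumerate}
\item[a)] If $\Theta$ is $c$-connective, then $TC(\Theta\oo\Lambda)$ is
$(c-1)$-connective.
\item[b)] Suppose that $\Theta=\bigoplus_{t\ge1}\Theta_t$ is graded, that
$\Theta_1\simeq\bT_+\oo X$, and that $\Theta_t$ is $c$-connective for all
$t\ge2$. Then
\[
\pi_nTC(\Theta\oo\Lambda)\cong(\pi_{n-1}X\oplus\pi_{n-2}X)\oo u\Z[u]
\qquad\text{for }n\le c-2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The spectrum $\Theta\oo\Lambda$ is $p$-complete, and the $p$-adic $TC$ of a
connective cyclotomic spectrum is $(-1)$-connective \cite[\S2]{CMM}.
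This is (a).

In (b), the grading gives a fiber sequence
$\Theta_{\ge2}\to\Theta\to\Theta_1$ of cyclotomic spectra. By (a), we may
replace $\Theta$ by $\Theta_1$ in the stated range. The $\bT$-spectrum
$\Theta_1\oo\Lambda$ is induced from the trivial group, so its Tate
constructions for all finite subgroups vanish. Therefore
\[
TC(\Theta_1\oo\Lambda)\simeq(\Theta_1\oo\Lambda)^{h\bT}\simeq X[1]\oo\Lambda.
\]
Finally, the spectrum underlying $\Lambda$ is a sum, indexed by $i\ge1$, of
copies of $\mathbb S\oplus\mathbb S[1]$.
\end{proof}

\section{Bass' question in degrees $n\ge2$}\label{sec:high}

We first construct a square-zero extension for which all weights except the
first are highly connective.

\begin{thm}\label{thm:high}
If $s\ge1$ and $n\ge s+2$, there is a commutative ring with a gap of length
$s$ at $n$.
\end{thm}

\begin{proof}
Choose a prime $p>n$, put $a=n-s-2$, and let
\[
A=\Z[x_1^{1/p^\infty},\dots,x_p^{1/p^\infty},y_1,\dots,y_a],\qquad
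M=H^p_{(x_1,\dots,x_p)}(A/p),\qquad R=A\ltimes M.
\]
Since $p,x_1,\dots,x_p$ is a regular sequence, the local cohomology module $M$
is nonzero, and it is the derived tensor product of $A/p$ with the $p$ modules
$A[1/x_i]/A$. On $x_i$-power torsion complexes, tensoring with $A[1/x_i]/A$ is
the suspension. Hence $M^{\oo t}$ is $p$-connective for $t\ge2$.
By \eqref{squarezero}, $\Theta_t$ is $(p+1)$-connective for $t\ge2$, and the
homotopy groups of $\Theta$ are killed by $p^2$.

The ring $A$ is a filtered colimit of polynomial rings over $\Z$, so
$NK(A)=0$. The theorem of Dundas, Goodwillie and McCarthy \cite{DGM}, applied
to $R\to A$ and $R[u]\to A[u]$, gives $NK(R)\simeq TC(\Theta\oo\Lambda)$.
By Lemma \ref{lem:weightone},
\[
NK_q(R)\cong\bigl(THH_{q-1}(A;M)\oplus THH_{q-2}(A;M)\bigr)\oo u\Z[u]
\qquad(q\le p-1).
\]

The first positive homotopy group of $THH(\Z)_{(p)}$ is in degree $2p-1$
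\cite{Bok}. So for $i\le2p-2$ we have
$THH_i(A;M)=HH_i(A/\Z;M)=\Omega^i_A\oo_AM$. Each $dx_j^{1/p^e}$ is divisible
by $p$, and $\Omega^1_A/p$ is free over $A/p$ on $dy_1,\dots,dy_a$.
Thus $\Omega^i_A\oo_AM\cong\wedge^i\Z^a\oo M$, which is nonzero exactly for
$0\le i\le a$. For $q\le n$, it follows that $NK_q(R)\ne0$ exactly when
$1\le q\le a+2=n-s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alldegrees}]
Theorem \ref{main}(a) covers $n\le1$, and Theorem \ref{thm:high} covers
$n\ge3$. For $n=2$ we use an example of Gabber, described in \cite{MS}.
It is a filtered union $R$ of finite-dimensional local $\Q$-algebras with
residue field $\Q$, whose maximal ideal $I$ is nonzero although
$\Omega^1_R=0$. By \cite[Example 0.6]{NK},
$NK_q(R)\cong HH_{q-1}(R,I)\oo t\Q[t]$. Hence
$NK_2(R)\cong\Omega^1_R\oo t\Q[t]=0$, while $NK_1(R)\cong I\oo t\Q[t]\ne0$.
\end{proof}

\begin{rem}\label{Berger}
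Let $R$ be the ring of a reduced affine curve over $\overline\Q$.
By \cite[Theorem 0.4]{NK}, $NK_2(R)=0$ if and only if $\Omega^1_R$ is
torsionfree. By Vorst's theorem \cite{Vorst}, $R$ is $K_2$-regular if and only
if it is smooth. For these rings, the statement that $NK_2(R)=0$ implies
$K_2$-regularity is therefore Berger's conjecture \cite{Berger} on the torsion
of differentials. As far as we know, that conjecture is open.
\end{rem}

\section{A torsion module over $THH(k)$}\label{sec:torsion}

In this section and the next, $k$ is the field with $p^3$ elements.
By \cite{Bok} and \cite{Hess}, $THH_*(k)=k[\sigma]$ with $|\sigma|=2$, and
\begin{equation}\label{HKR}
THH_*(A)\cong\Omega^*_A[\sigma]
\end{equation}
naturally for every filtered colimit $A$ of smooth $k$-algebras.

For a line bundle $L$ on a $k$-scheme $Z$, put
$THH(Z;L)=R\Gamma(Z,THH\oo_{\cO}L)$. If $Z'\subseteq Z$ is closed, let
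$THH(Z,Z';L)$ be the fiber of restriction to $Z'$. These are $THH(k)$-modules,
and products of $k$-schemes go to tensor products over $THH(k)$.

\begin{lem}\label{lem:blocks}
Let $H\subset\bP^a$ be a hyperplane (empty if $a=0$), and let $t\ge1$.
\begin{enumerate}
\item[a)] $THH(\bP^a;\cO(t))$ and $THH(\bP^a,H;\cO(t))$ are connective.
\item[b)] The natural map
$THH(k)\oo_kH^0(\bP^a,\cO(1)(-H))\to THH(\bP^a,H;\cO(1))$ is an equivalence.
\item[c)] $THH(\bP^1,D;\cO(1))\simeq THH(k)[-1]$, and $THH(\bP^1,D;\cO(t))$ is
connective for $t\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
The sheaves $\Omega^j_{\bP^a}(t)$ have no higher cohomology, so \eqref{HKR}
gives
\[
\pi_*THH(\bP^a;\cO(t))=H^0(\bP^a,\Omega^*(t))[\sigma].
\]
Restriction to $H$ is onto on $\pi_0$, which proves (a). Part (b) follows
because $H^0(\bP^a,\Omega^j(1))=0$ for $j>0$. In (c), the relative homotopy
sheaves are $\cO(t-3)\sigma^i$ in degree $2i$ and $\cO(t-2)\sigma^i$ in degree
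$2i+1$. They have no $H^1$ if $t\ge2$. If $t=1$, their only cohomology is
$H^1(\cO(-2))[\sigma]$.
\end{proof}

The module in (c) is free, which is why the cones of Section \ref{sec:zero}
are not enough in characteristic $p$. We now construct a module with only two
homotopy groups. Using a group action to obstruct lifting is an idea of Serre
\cite{Serre}. For the link between lifting and freeness over $k[\sigma]$,
see \cite{Mathew}.

Let $U=(k,+)$, and let $\lambda$ generate $k^\times$. Let $G=U\rtimes\Z$,
where the generator $b$ of $\Z$ acts by multiplication by $\lambda$. The group
$G$ acts on $(\bP^1_k,\infty)$ through the affine group $\Aff(k)$, with $U$
acting by translations and $b$ by $x\mapsto\lambda x$. Let $\cT$ be the
tangent bundle of $\bP^1$, and put
\[
\fa=H^0(\bP^1,\cT(-\infty))=k\partial_x\oplus kx\partial_x.
\]
There is an exact sequence of $G$-modules $0\to k\partial_x\to\fa\to k\to0$.
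Here $G$ acts trivially on the quotient, while on $k\partial_x$ the group $U$
acts trivially and $b$ acts by $\lambda$. Let $o\in H^2(G,\fa)$ be the
pullback of the class of the extension
\[
0\to\fa\to\Aff(W_2(k))\to\Aff(k)\to1.
\]

\begin{lem}\label{lem:nolift}
The restriction of $o$ to $U$ is nonzero.
\end{lem}

\begin{proof}
A splitting over $U$ would send $v$ to a map $x\mapsto(1+p\,c(v))x+\tilde v$,
where $\tilde v$ lifts $v$ and $c:U\to k$ is additive. The $p$th power of this
map is translation by $p\bigl(1+\binom p2c(v)\bigr)\tilde v$. So
$1+\binom p2c(v)=0$ in $k$ for every $v\ne0$. This is impossible for odd $p$.
For $p=2$ it says that $c(v)=1$ for all $v\neq0$, which contradicts
additivity.
\end{proof}

Model $BU$ by a product of three infinite lens spaces, each with one cell in
every dimension, and let $\Delta_0$ be its $2$-skeleton. The cellular
differentials vanish modulo $p$, so $H^i(\Delta_0,k)=H^i(U,k)$ for $i\le2$.
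Multiplication by $\lambda$ is induced by a cellular self-map of $BU$. The
mapping torus of its restriction to $\Delta_0$ has fundamental group $G$, and
is homotopy equivalent to a finite simplicial complex $\Delta$ of dimension
$3$. We regard objects with a $G$-action as local systems on $\Delta$.

\begin{lem}\label{lem:Delta}
The group $H^i(\Delta,\fa)$ is $k$ for $i=2,3$, and is zero otherwise.
Cup product with $o$ is an isomorphism $H^*(\Delta,k)\to H^{*+2}(\Delta,\fa)$.
\end{lem}

\begin{proof}
For a finite-dimensional $kG$-module $M$, the complex $R\Gamma(\Delta,M)$ is
the fiber of $b-1$ acting on $R\Gamma(\Delta_0,M)$. So only the generalized
eigenspaces $h^i(M)\subseteq H^i(\Delta_0,M)$ for the eigenvalue $1$
contribute to it.

The group $H^1(U,k)=\Hom(U,k)$ has the basis $v\mapsto v^{p^i}$, $0\le i\le2$.
By the universal coefficient theorem, $H^2(U,k)$ is an extension of
$\Hom(\wedge^2U,k)$ by $\operatorname{Ext}(U,k)\cong\Hom(U,k)$. Hence the
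eigenvalues of $b$, with multiplicity, are the $\lambda^{-e}$ with
\[
e=1,\,p,\,p^2\ \text{ on }H^1,\qquad
e=1,\,p,\,p^2,\,1+p,\,1+p^2,\,p+p^2\ \text{ on }H^2.
\]
All these exponents lie strictly between $0$ and $p^3-1$. So $h^*(k)$ is $k$
in degree $0$, and $h^*(k\partial_x)$ is $k$ in each of the degrees $1$ and
$2$. The connecting map $h^0(k)\to h^1(k\partial_x)$ is nonzero, because no
vector field $(x+c)\partial_x$ is invariant under translation. Therefore
$h^*(\fa)$ is $k$ in degree $2$, and the first assertion follows.

The map $H^2(U,\fa)\to H^2(\Delta_0,\fa)$ is injective. By
Lemma \ref{lem:nolift}, cup product with $o$ sends $1\in h^0(k)$ to a nonzero
element of $h^2(\fa)$. It is thus an isomorphism on $h^*$, and hence on the
cohomology of $\Delta$.
\end{proof}

Let $E=THH(\bP^1,\infty;\cT)$. This is a $THH(k)$-module with an action
of $G$.

\begin{prop}\label{prop:torsion}
The group $\pi_iR\Gamma(\Delta,E)$ is $k$ for $i=-2,-3$, and is zero
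otherwise.
\end{prop}

\begin{proof}
By \eqref{HKR}, the relative homotopy sheaves defining $E$ are
$\cT(-\infty)\sigma^i$ in degree $2i$ and $(\Omega^1\oo\cT)\sigma^i$ in degree
$2i+1$, for $i\ge0$. They have no higher cohomology. So
$\pi_{2i}E=\fa\sigma^i$ and $\pi_{2i+1}E=k\sigma^i$. Multiplication by
$\sigma^i$ gives $G$-equivariant equivalences of Postnikov sections
\[
(\tau_{[1,2]}E)[2i]\simeq\tau_{[2i+1,2i+2]}E.
\]
We claim that $R\Gamma(\Delta,\tau_{[1,2]}E)=0$. Granting this,
$R\Gamma(\Delta,\tau_{\ge1}E)$ agrees with $R\Gamma(\Delta,\tau_{\ge2i+1}E)$,
which is $(2i-2)$-connective, for every $i$. So it vanishes. Then
$R\Gamma(\Delta,E)\simeq R\Gamma(\Delta,\fa)$, and Lemma \ref{lem:Delta}
finishes the proof.

To prove the claim, let $A$ be smooth of dimension at most one over $k$. Its
cotangent complex $\bL_A=\bL_{A/\Z}$ sits in a triangle
\[
A[1]\to\bL_A\to\Omega^1_A.
\]
The map $THH(A)\to HH(A/\Z)$ is an isomorphism on $\pi_i$ for $i\le2$, since
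$THH_1(\Z)=THH_2(\Z)=0$. The Hochschild--Kostant--Rosenberg filtration of
$HH(A/\Z)$ has graded pieces $(\wedge^j\bL_A)[j]$; see \cite[\S2.2]{BMS}.
By the triangle, the $j$th piece is $(2j-1)$-connective. Hence there is a
natural $A$-linear equivalence $\tau_{[1,2]}THH(A)\simeq\bL_A[1]$. It follows
that $\tau_{[1,2]}E\simeq J[1]$ equivariantly, where
\[
J=R\Hom\bigl(\Omega^1_{\bP^1},\
\operatorname{fib}(\bL_{\bP^1}\to\infty_*\bL_k)\bigr).
\]
This complex of $kG$-modules sits in a triangle $\fa[1]\to J\to k$.

Consider the space of points of $J$ lying over $1\in k$. It is the space of
splittings of $\bL_{\bP^1}\to\Omega^1_{\bP^1}$, together with a null-homotopy
of the composite to $\infty_*\bL_k$. By the classification of square-zero
extensions \cite[Chapter III]{Illusie}, this is the groupoid of liftings of the
pointed curve $(\bP^1,\infty)$ to $W_2(k)$, with its natural $G$-action. Every
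such lifting is isomorphic to $(\bP^1_{W_2(k)},\infty)$, whose group of
$W_2(k)$-automorphisms is $\Aff(W_2(k))$. So the groupoid is $B\fa$, and the
action is classified by $o$. In other words, the connecting map $k\to\fa[2]$
of $J$ is $\pm o$. Now $R\Gamma(\Delta,J)=0$ by Lemma \ref{lem:Delta}.
\end{proof}

\section{Cones in characteristic $p$}\label{sec:charp}

We now build a projective scheme in which $R\Gamma(\Delta,E)$ occurs in
weight one. As in Section \ref{sec:zero}, factors $(\bP^1,D)$ will move weight
one to very negative degrees while leaving the other weights bounded below.

Take the projective space over $k$ with one coordinate $z_v$ for each vertex
$v$ of $\Delta$. Each simplex $\tau$ spans a coordinate subspace $\bP^\tau$.
Let $B$ be the union of these subspaces, and let $H$ be the hyperplane
$\sum z_v=0$.

Represent the homomorphism $\pi_1\Delta\to\Aff(k)$ by a simplicial
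$1$-cocycle. A family of the open sets $\{z_v\ne0\}$ of $B$ has nonempty
intersection exactly when its vertices span a simplex. So the cocycle gives
constant transition functions for a $\bP^1$-bundle $Q\to B$ with a section
$\infty$. For $m\ge1$, put
\[
P=Q\times(\bP^1)^m,\qquad L=\cT_{Q/B}\oo\cO_B(1)\oo\cO(1,\dots,1).
\]
The part of $P$ over $\bP^\tau$ is
$P_\tau\cong\bP^\tau\times\bP^1\times(\bP^1)^m$. These identifications are
compatible with passage to faces, up to constant elements of $\Aff(k)$ acting
on the middle factor. The bundle $L$ is ample, because it is ample on each
$P_\tau$.

Let $Y_1,\dots,Y_m\subset P$ be the preimages of $D$ under the last $m$
projections. Let $Y_{m+1}$ be the preimage of the section $\infty$, and
$Y_{m+2}$ that of $H$. For $I\subseteq\{1,\dots,m+2\}$, the scheme
$P_{\tau,I}=P_\tau\cap\bigcap_{i\in I}Y_i$ is smooth or empty. Let $Y$ be the
reduced union of the $Y_i$.

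Fix a field $F$ containing $k$. From now on we extend scalars from $k$ to $F$
in all these schemes, and we put
\[
R_m=\bigoplus\nolimits_{t\ge0}H^0(Y,L^t).
\]
This is a reduced $F$-algebra of finite type.

\begin{thm}\label{thm:charp}
For $n\le-6$,
\[
NK_n(R_m)\cong\bigl(\Omega_F^{n+m+2}\oplus(\Omega_F^{n+m+1})^{\oplus2}\oplus
\Omega_F^{n+m}\bigr)\oo u\Z[u].
\]
\end{thm}

\begin{proof}
Let $K^\inv$ be the fiber of the cyclotomic trace $K\to TC$. It is truncating
by \cite{DGM}, so it satisfies $cdh$ descent by \cite[Appendix A]{LT}. The
same is then true of $NK^\inv$. For a closed subscheme $Z\subseteq P$, let
$\cN(Z)$ be the fiber of $NK^\inv(\bV_Z(L))\to NK^\inv(Z)$.

\smallskip
\emph{Step 1: reduction to $\cN(Y)$.}
By Lemma \ref{lem:weightone}(a), $NTC$ of any $\F_p$-algebra is
$(-1)$-connective. So $NK_n(R_m)=\pi_nNK^\inv(R_m)$ for $n\le-3$. The degree
zero part $A$ of $R_m$ is a finite product of fields, so $NK(A)=0$ and
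$NK^\inv(A)$ is $(-2)$-connective. The map $\bV_Y(L)\to\Spec R_m$ is an
abstract blow-up which contracts the zero section to $\Spec A$. Hence
$NK^\inv(R_m)\simeq NK^\inv(A)\oplus\cN(Y)$, and
\begin{equation}\label{step1}
NK_n(R_m)\cong\pi_n\cN(Y)\qquad(n\le-3).
\end{equation}

\smallskip
\emph{Step 2: descent to smooth schemes.}
If $Z$ is smooth, then $NK$ vanishes on $Z$ and on $\bV_Z(L)$. So
$\cN(Z)\simeq TC(\Theta(Z)\oo\Lambda)[-1]$, where $\Theta(Z)$ is the positive
weight part of $THH(\bV_Z(L))$.

For any closed $Z\subseteq P$ we have
$\cN(Z)\simeq\lim_\tau\cN(Z\cap P_\tau)$, the limit being over the poset of
simplices of $\Delta$. Indeed, both sides make sense with $\Delta$ replaced by
a subcomplex. Both take unions of subcomplexes to pullbacks, and they agree on
a simplex. Likewise, by descent for the closed cover $\{Y_i\}$, the fiber
$\cN(P,Y)$ of $\cN(P)\to\cN(Y)$ is the total fiber of the cube
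$I\mapsto\cN(\bigcap_{i\in I}Y_i)$. Since $TC$ commutes with finite limits,
\[
\cN(P)\simeq TC(\Theta^P\oo\Lambda)[-1],\qquad
\cN(P,Y)\simeq TC(\Theta^\rel\oo\Lambda)[-1],
\]
for the graded cyclotomic spectra
\[
\Theta^P=\lim\nolimits_\tau\Theta(P_\tau),\qquad
\Theta^\rel=\lim\nolimits_\tau\operatorname{tfib}_I\Theta(P_{\tau,I}).
\]
Their homotopy groups are killed by $p$, as they are limits of
$THH(\F_p)$-modules.

\smallskip
\emph{Step 3: the weight pieces.}
A limit over the simplices of $\Delta$ lowers connectivity by at most $3$.
By Lemma \ref{lem:blocks}(a), each $THH(P_\tau;L^t)$ with $t\ge1$ is
connective. So $\Theta^P$ is $(-3)$-connective by \eqref{tensor}, and $\cN(P)$
is $(-5)$-connective. Therefore
\begin{equation}\label{step3}
\pi_n\cN(Y)\cong\pi_{n-1}\cN(P,Y)=\pi_nTC(\Theta^\rel\oo\Lambda)
\qquad(n\le-6).
\end{equation}
The total fiber of $I\mapsto THH(P_{\tau,I};L^t)$ is the following tensor
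product over $THH(k)$, in which the three pairs are taken over $k$:
\[
THH(\bP^\tau,H;\cO(t))\oo THH(\bP^1,\infty;\cT^t)\oo
THH(\bP^1,D;\cO(t))^{\oo m}\oo THH(F).
\]
For $t\ge2$, all the factors are connective by Lemma \ref{lem:blocks}(a,c).
So $\Theta^\rel_t$ is $(-3)$-connective for $t\ge2$.

For $t=1$, the section $\sum z_v$ identifies the first factor with $THH(k)$,
compatibly in $\tau$, by Lemma \ref{lem:blocks}(b). The second factor is the
local system $E$, and the third is $THH(k)[-m]$. Hence
$\Theta^\rel_1\simeq\bT_+\oo X$ with
\[
X=R\Gamma(\Delta,E)\oo_{THH(k)}THH(F)\,[-m].
\]
Since $k$ is perfect, $F$ is a filtered colimit of smooth $k$-algebras.
By \eqref{HKR}, $THH(F)$ is then a free $THH(k)$-module on a $k$-basis of
$\Omega^*_F$. Proposition \ref{prop:torsion} gives
\[
\pi_iX\cong\Omega_F^{i+m+3}\oplus\Omega_F^{i+m+2}.
\]
Now combine \eqref{step1} and \eqref{step3} with
Lemma \ref{lem:weightone}(b), taking $c=-3$.
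\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Adjoining $k$ to $F$ is a finite separable extension, which does not change
$r=\dim_F\Omega^1_F$. So we may assume that $F$ contains $k$. For $q\le-6$,
Theorem \ref{thm:charp} says that $NK_q(R_m)\ne0$ exactly when
$-2-m\le q\le r-m$. Take $m=r+s-n$. Then $R_m$ has a gap of length $s$
at $n$.
\end{proof}

\section{Algebras over large fields}\label{sec:large}

In this section $k$ is any field, and $A$ is any associative $k$-algebra.
We follow the method of Murthy and Pedrini \cite{MP}, as used in
\cite[\S6]{NK}. The transfer argument given there divides by the degree of a
field extension. We replace this division by a norm computation in the Witt
vectors.

\begin{lem}\label{lem:residue}
The map $NK_{n-1}(A)\to NK_n(A\oo_kk(x))$ sending $\alpha$ to
$\alpha\cdot\{x\}$ is injective. Consequently
$NK_{n-1}(A)\to NK_{n-1}(A\oo_kk(x))$ is injective.
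\end{lem}

\begin{proof}
Put $C=A[t]\oo_kk[x]_{(x)}$, so that $C[1/x]=A[t]\oo_kk(x)$. Consider the
boundary map of the localization sequence, followed by restriction of scalars:
\[
K_n(C[1/x])\to K_{n-1}(C\text{ on }x)\to K_{n-1}(A[t]).
\]
The boundary of $\{x\}$ is the class of the residue field of $k[x]_{(x)}$, up
to sign. So the composite sends $\alpha\cdot\{x\}$ to $\pm\alpha$.
\end{proof}

\begin{lem}\label{lem:separable}
If $F/k$ is a separable field extension, then $NK_n(A)\to NK_n(A\oo_kF)$ is
injective.
\end{lem}

\begin{proof}
By passage to colimits we may assume that $F/k$ is finitely generated, and so
separably generated. By Lemma \ref{lem:residue} we may then assume that it is
finite. Since $NK_n(A)$ is a natural summand of $NK_{n+1}(A[z,z^{-1}])$, we
may also assume that $n\ge1$.

The group $NK_n(A)$ is the reduced $K_{n-1}$ of the category of pairs
$(N,\nu)$, with $N$ a finitely generated projective $A$-module and $\nu$ a
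nilpotent endomorphism. An endomorphism $\phi$ of a finite-dimensional
$k$-vector space $V$ acts on it by $(N,\nu)\mapsto(V\oo N,\phi\oo\nu)$.
By \cite{Stienstra} and \cite{Weibel}, this extends to a continuous action of
the ring of big Witt vectors $1+Tk[[T]]$, in which $\phi$ acts as
$\det(1-T\phi)$. The unit of this ring is $1-T$. Continuity means that each
$\alpha\in NK_n(A)$ is killed by $1+T^ek[[T]]$ for some $e$.

Suppose that $\alpha$ vanishes over $F$. If $V$ is an $F$-vector space and
$\phi$ is $F$-linear, the action of $\phi$ factors through $NK_n(A\oo_kF)$.
Taking companion matrices, we see that the norm $N_{F/k}(g)$ kills $\alpha$
for every $g\in1+TF[T]$. Now
\[
N_{F/k}(1+cT^i)\equiv1+\operatorname{tr}(c)\,T^i\pmod{T^{i+1}},
\]
and the trace is onto. By successive approximation there is a $g$ with
$N_{F/k}(g)\equiv1-T\pmod{T^e}$. This norm acts on $\alpha$ as the identity,
so $\alpha=0$.
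\end{proof}

\begin{lem}\label{lem:large}
Let $F$ be as in Theorem \ref{positive}. Every finitely generated subfield
$k_1$ of $F$ lies in a subfield $k$ for which there is an $x\in F$,
transcendental over $k$, such that $F$ is separable over $k(x)$.
\end{lem}

\begin{proof}
First suppose that $F$ is separable algebraic over $k_0(x_i:i\in I)$, with $I$
infinite and the $x_i$ algebraically independent. Choose a finite
$I_0\subset I$ such that $k=k_0k_1(x_i:i\in I_0)$ is algebraic over
$k_0(x_i:i\in I_0)$. The remaining $x_i$ form a separating transcendence basis
of $F/k$, and any one of them will serve as $x$.

Now suppose that $F$ has an uncountable $p$-basis $\mathcal B$. Each element
of $F$ is a finite sum of monomials in $\mathcal B$ with coefficients $c^p$,
$c\in F$. Starting from $k_1$, repeatedly adjoin the elements $c$ and the
members of $\mathcal B$ that occur in these expansions. We obtain a countable
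field $k$ with $k=k^p(\mathcal B\cap k)$. Choose $x\in\mathcal B$ outside $k$.
Both $k$ and $k(x)$ have $p$-bases contained in $\mathcal B$, so $F$ is
separable over both by Mac\,Lane's criterion. If $x$ were algebraic over $k$,
it would be separable, and would lie in
$k(x^p)\subseteq F^p(\mathcal B\cap k)$. This contradicts $p$-independence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Since $R$ is finitely presented, it is extended from an algebra over a
finitely generated subfield of $F$. Let $\alpha\in NK_{n-1}(R)$. By continuity
of $K$-theory and Lemma \ref{lem:large}, there are $k$ and $x$ as in that
lemma, and a $k$-algebra $A$ with $R=A\oo_kF$, such that $\alpha$ comes from
$NK_{n-1}(A)$. Lemmas \ref{lem:residue} and \ref{lem:separable} give
injections
\[
NK_{n-1}(A)\to NK_n(A\oo_kk(x))\to NK_n(R)=0.
\]
Hence $\alpha=0$. By descending induction, $NK_q(R)=0$ for all $q\le n$, and
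\eqref{criterion} applies.
\end{proof}

\end{document}
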